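\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,vmargin={2cm,3cm},includehead]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb C}\newcommand{\R}{\mathbb R}\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}\newcommand{\N}{\mathbb N}\newcommand{\Y}{\mathbb Y}
\renewcommand{\S}{\mathbb S}
\newcommand{\E}{\mathop{\mathbb E}}
\newcommand{\M}{\mathcal M}\newcommand{\V}{\mathcal V}\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}\newcommand{\cS}{\mathcal S}\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}\newcommand{\cF}{\mathcal F}\newcommand{\cH}{\mathcal H}
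\newcommand{\cK}{\mathcal K}\newcommand{\cO}{\mathcal O}
\newcommand{\sT}{\mathsf T}\newcommand{\sG}{\mathsf G}\newcommand{\sX}{\mathsf X}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\GL}{GL}\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Id}{Id}

\title[Generalized Pythagorean triples in level sets]{Generalized Pythagorean triples with non-square coefficients in level sets of completely multiplicative functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $a,b,c$ satisfy Rado's condition and suppose that $ac$ or $bc$ is a square, as happens whenever $a=c$ or $b=c$. We prove that any finitely many unimodular completely multiplicative functions are simultaneously close to $1$ at $x$, $y$ and $z$ for a positive proportion of the primitive solutions of $ax^2+by^2=cz^2$. Azevedo and Moreira found such solutions, not necessarily primitive, when $a,b,c$ are all squares. The new cases, such as $x^2+2y^2=z^2$, involve two irreducible binary quadratic forms. We handle them by counting long walks on divisibility graphs built from the two associated quadratic orders.
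\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Statement of main results}

An equation is \emph{partition regular} if it has a monochromatic solution in distinct integers under every finite colouring of $\N$. By Rado's theorem \cite{Rado}, the equation $ax+by=cz$ with $a,b,c\in\N$ has this property exactly when $c\in\{a,b,a+b\}$, in which case $(a,b,c)$ is called a \emph{Rado triple}. The same criterion is expected to hold for
\begin{equation}\label{eq:main}
ax^2+by^2=cz^2.
\end{equation}

\begin{conjecture}[{\cite[Conjecture 1]{FM}}]\label{conj}
Equation \eqref{eq:main} is partition regular for every Rado triple.
\end{conjecture}

The case $a=b=c$ is a problem of Erd\H os and Graham. It was settled for two colours by computer in \cite{HKM}, and an analytic proof was recently given in \cite{Leng}. Results in which only two of the variables are required to share a colour appear in \cite{FH,FKM1,FKM2}.

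A basic test of Conjecture~\ref{conj} is provided by colourings defined by finitely many members of the class $\M$ of completely multiplicative functions $f:\N\to\S^1$. Given $f_1,\dots,f_d\in\M$ and a neighbourhood $I$ of $1$, one asks for a non-trivial solution of \eqref{eq:main} with all the values $f_i(x),f_i(y),f_i(z)$ in $I$. Frantzikinakis, Klurman and Moreira \cite{FKM1} found one for the Pythagorean equation and a function with finite range. Frantzikinakis and Mountakis \cite{FM} treated all Rado triples, but only pretentious functions. Azevedo and Moreira \cite{AM} treated all functions, but only Rado triples of perfect squares. We extend their theorem as follows.

\begin{theorem}\label{thm:main}
Let $(a,b,c)$ be a Rado triple such that $ac$ or $bc$ is a perfect square. Let $f_1,\dots,f_d\in\M$ and let $I\subset\S^1$ be a neighbourhood of $1$. There is $\delta>0$ such that, for every large $X$, equation \eqref{eq:main} has at least $\delta X$ solutions in pairwise coprime natural numbers $x,y,z\le X$ with
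$$f_i(x),\ f_i(y),\ f_i(z)\in I\qquad(i=1,\dots,d).$$
\end{theorem}

The hypothesis holds for \emph{every} triple with $a=c$ or $b=c$, and it also covers equations such as $x^2+3y^2=4z^2$. The conclusion is stronger than that of \cite{AM} even for $x^2+y^2=z^2$, since the solutions found there carry a common factor and are counted along a subsequence of scales. The order $X$ is best possible, because \eqref{eq:main} has only $O(X)$ primitive solutions up to $X$.

Rado's condition is necessary. Indeed, take a prime $p>a+b+c$ and let $f\in\M$ extend an injective character of $(\Z/p\Z)^\times$, with $f(p)=1$. If $f(x)=f(y)=f(z)=1$, then the terms of least $p$-adic valuation in \eqref{eq:main} show that some of $a,b,-c$ add up to zero.

We expect the square hypothesis to be unnecessary, but we have not been able to remove it. The Rado triples left open are those with $a+b=c$ and neither $ac$ nor $bc$ a square, the first example being $x^2+y^2=2z^2$.

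\subsection{Ergodic interpretation}

A \emph{Kronecker multiplicative system} consists of a compact abelian group $G$, its Haar measure $\mu$, and the rotations $T_nw=\alpha(n)w$ given by a homomorphism $\alpha:(\N,\times)\to G$. As in \cite{AM}, our theorem yields multiple recurrence for these systems.

\begin{corollary}
Let $(a,b,c)$ be as in Theorem~\ref{thm:main}. For every Kronecker multiplicative system, measurable $A\subset G$ and $\eta>0$, infinitely many primitive solutions of \eqref{eq:main} satisfy
$$\mu(A\cap T_x^{-1}A\cap T_y^{-1}A\cap T_z^{-1}A)>\mu(A)-\eta.$$
\end{corollary}

\begin{proof}
The set of $w\in G$ with $\mu(A\setminus w^{-1}A)<\eta/3$ is a neighbourhood of the identity. It therefore contains every point at which certain characters $\xi_1,\dots,\xi_d$ are close enough to $1$. Apply Theorem~\ref{thm:main} to $f_i=\xi_i\circ\alpha$.
\end{proof}

\subsection{Parametrizations}

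Let $\V$ be the set of primitive vectors $v=(m,n)\in\Z^2$, regarded as columns. A form $P\in\Z[m,n]$ is \emph{monic} if $P(1,0)=1$. We prove the following more general statement.

\begin{theorem}\label{thm:param}
Let $\gamma,q\in\N$. Let $\cF$ be a finite set consisting of the form $\gamma n$, any number of monic linear forms, and at most two monic irreducible quadratic forms. Let $f_1,\dots,f_d\in\M$ and let $I$ be a neighbourhood of $1$. Then for all large $N$ there are $\gg N^2$ vectors $v\in\V\cap[1,N]^2$ with $v\equiv(1,0)\bmod q$ such that
$$P(v)>0\quad\text{and}\quad f_i(P(v))\in I\qquad(P\in\cF,\ i=1,\dots,d).$$
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main} assuming Theorem~\ref{thm:param}]
After exchanging $x$ and $y$ if necessary, either $a=c$, or $a+b=c$ and $ac$ is a square. In these two cases \eqref{eq:main} is solved respectively by
\begin{align*}
x&=m^2-abn^2,& y&=m\cdot 2an,& z&=m^2+abn^2,\\
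x&=(m-bn)^2-bcn^2,& y&=(m+an)^2-acn^2,& z&=m^2+abn^2.
\end{align*}
In both, $y$ is a product of linear forms. We may therefore apply Theorem~\ref{thm:param} to $2an$ and the monic irreducible factors of $x,y,z$, with $q=2abc$, with $N$ a small multiple of $\sqrt X$, and with a neighbourhood $I'$ such that $I'\cdot I'\subset I$.

Both $m^2$ and $n^2$ are linear combinations of $x,y,z$ over $\Z[1/q]$. Hence distinct vectors give distinct solutions. A prime $p\nmid q$ dividing two of $x,y,z$ would divide the third, and so would divide $m$ and $n$. A prime $p\mid q$ divides neither $x$ nor $z$. Thus the solutions are pairwise coprime.
\end{proof}

In the cases left open, all three parametrizing forms are irreducible.

\subsection{Averaging schemes}

Put $Y_p=\Z_p^2\setminus p\Z_p^2$ and $\Y=\R^2\times\prod_pY_p$. We give each $Y_p$ its uniform probability measure, and $\R^2$ the Lebesgue measure divided by $\zeta(2)$. A \emph{cell} of modulus $q$ is a set
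$$E=\{(x,y)\in\Y:x\in\cK,\ y\equiv y_0\bmod q\}$$
with $\cK$ bounded and convex. It is \emph{proper} if it has positive measure and $0\notin\overline{\cK}$. For real $N\ge2$ and a function $h$ on $\Y$, we write
$$E_N=\{v\in\V:(v/N,v)\in E\},\qquad h^N(v)=h(v/N,v).$$
We say that $h$ has \emph{complexity} at most $Z$ if it is a linear combination of indicators of cells of modulus at most $Z$, with coefficients of total absolute value at most $Z$. The real components of all cells will lie in a fixed bounded set. Lattice point counting and M\"obius inversion then give
\begin{equation}\label{eq:equi}
N^{-2}\sum_{v\in\V}h^N(v)=\int_\Y h+O\Big(\frac{Z\log N}N\Big).
\end{equation}

Most of the paper is devoted to the next result. The term $P$-aperiodic is explained in Definition~\ref{def:pret}.

\begin{theorem}\label{thm:weights}
Let $P_1,P_2$ be distinct monic irreducible quadratic forms. There are weights $\nu=\nu_N:\V\to[0,\infty)$ and constants $c_0,C_0>0$ such that the following hold for every proper cell $E$.
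\begin{enumerate}
\item For all large $N$ we have $\E_{v\in E_N}\nu(v)\ge c_0$ and $\E_{v\in E_N}\nu(v)^2\le C_0$.
\item Let $\cF$ consist of $P_1,P_2$ and finitely many pairwise non-proportional non-zero linear forms in $\Z[m,n]$, and let $f_P\in\M$ for $P\in\cF$. If some $f_P$ is $P$-aperiodic, then
$$\lim_{N\to\infty}\E_{v\in E_N}\nu(v)\prod_{P\in\cF}f_P(P(v))=0.$$
\end{enumerate}
\end{theorem}

\subsection{Main novelties}

The coefficients in \cite{AM} have to be squares because the vanishing theorems of \cite{FH,FKM2} allow only one irreducible form. That form is eliminated by the Daboussi--K\'atai criterion \cite{Katai} in a quadratic field. The corresponding statement for two irreducible forms is \cite[Conjecture 2]{FKM2}. Theorem~\ref{thm:weights} is a weighted substitute for this conjecture which also allows linear factors.

We view the correlation as a bilinear form on a graph with edges $\alpha v=\beta u$, where $\alpha$ and $\beta$ lie in the quadratic orders attached to $P_1$ and $P_2$, and we raise the adjacency operator to a high power. Labelling the vertices with sets of small primes prevents these primes from accumulating in denominators (Lemma~\ref{lem:label}). Smooth multipliers then provide many choices at each step while contributing almost nothing to the height of the product of the steps. In Proposition~\ref{prop:expansion} this makes the product spread over the rational matrices of the relevant height, where an elementary large sieve applies. In Proposition~\ref{prop:linear} it forces most closed walks to contain an isolated linear form.

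High powers of divisibility graphs were used for correlations in one variable by Helfgott and Radziwi\l\l{} \cite{HR}, and with composite multipliers by Pilatte \cite{Pilatte}. Our labels resemble those of Kikuchi matrices \cite{WEM}, and Lemma~\ref{lem:compact} uses lower bounds for dimensions of representations in the manner of \cite{SX}. The treatment of pretentious functions follows \cite{FKM1,FKM2,AM}, except that we let the arithmetic progression vary with $N$ in order to reach every scale.

\section{Background}

\subsection{Multiplicative functions}

We extend each $f\in\M$ to an even multiplicative function on $\Q^\times$, and set $f(0)=0$. For an irreducible quadratic form $P$, let $\omega_P(p)$ be the number of roots of $P(x,1)$ modulo $p$. For a linear form, put $\omega_P(p)=1$.

\begin{definition}[\cite{FKM2}]\label{def:pret}
A function $f\in\M$ is \emph{$P$-pretentious} if, for some Dirichlet character $\chi$ and some $t\in\R$,
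$$\sum_p\frac{\omega_P(p)}p\Big(1-\Re\big(f(p)\overline{\chi(p)}p^{-it}\big)\Big)<\infty.$$
Otherwise it is \emph{$P$-aperiodic}. For linear $P$ we simply say pretentious and aperiodic.
\end{definition}

The $P$-pretentious functions form a subgroup of $\M$. For such a function we fix $\chi$ and $t$, and write
$$G_P(f;K,N)=\sum_{K<p\le N}\frac{\omega_P(p)}p\big(f(p)\overline{\chi(p)}p^{-it}-1\big),$$
omitting the subscript when $P$ is linear. The real part of this sum tends to $0$ as $K\to\infty$, uniformly in $N$. Multiplying $N$ by a constant changes the sum by $o(1)$ as $N\to\infty$.

\subsection{Concentration estimates}

We use the following forms of \cite[Lemma 2.5]{KMPT} and \cite[Proposition 4.8]{FKM2}.

\begin{proposition}\label{prop:conc}
Let $P$ be linear or irreducible quadratic, and let $f$ be $P$-pretentious. There are numbers $\epsilon(K)\to0$ with the following property. Let $Q$ be a multiple of the period of $\chi$ whose prime divisors are exactly the primes up to $K$. If $P$ is linear and $(n_0,Q)=1$, then
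$$\limsup_{N\to\infty}\E_{\substack{n\le N\\ n\equiv n_0\,(Q)}}\big|f(n)-\chi(n_0)n^{it}e^{G(f;K,N)}\big|\le\epsilon(K).$$
If $P$ is quadratic and $(P(v_0),Q)=1$, then
$$\limsup_{N\to\infty}\E_{\substack{v\in[1,N]^2\\ v\equiv v_0\,(Q)}}1_{P(v)>0}\big|f(P(v))-\chi(P(v_0))P(v)^{it}e^{G_P(f;K,N)}\big|\le\epsilon(K).$$
\end{proposition}

\begin{corollary}\label{cor:approx}
Let $f$ be pretentious, $L$ a non-zero integral linear form, $E$ a proper cell and $\eta>0$. There is a finite partition of $E$ into proper cells, up to a null set, with the following property. For large $N$, the function $f\circ L$ is within $\eta$ in mean square on $E_N$ of a $1$-bounded function that is constant on each part.
\end{corollary}

\begin{proof}
Fix a large $K$ and write $n=n_1n_2$, where $n_1$ collects the prime factors up to $K$. Outside a set of small density, $n_1$ is bounded. Applying Proposition~\ref{prop:conc} to $n_2$ approximates $f(n)$ in mean by $n^{it}e^{G(f;K,N)}$ times a periodic function. Now substitute $n=|L(v)|$. Each value occurs $O(N)$ times, and $|L(x)|^{it}$ is continuous away from a line.
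\end{proof}

\subsection{Aperiodic functions}

Aperiodic functions in $\M$ are Gowers uniform of every order \cite[Theorem 2.5]{FH}. The generalized von Neumann inequality \cite[Section 9]{FH} turns this into the next lemma. As usual, congruence conditions are detected by additive characters, and primitivity is approximated in mean by a periodic condition.

\begin{lemma}[Frantzikinakis--Host]\label{lem:FH}
Let $L_1,\dots,L_s$ be non-zero rational linear forms, with $L_1$ proportional to none of the others. Let $f_1,\dots,f_s\in\M$, with $f_1$ aperiodic. Then $\sum_{v\in E_N}\prod_jf_j(L_j(v))=o(N^2)$ for every cell $E$.
\end{lemma}

We also need Hal\'asz's theorem in a number field \cite{LR,DMV}. It states that a $1$-bounded multiplicative function $h$ on the ideals has mean value zero if $\sum_{\mathfrak p}(1-\Re(h(\mathfrak p)\Nm\mathfrak p^{-it}))/\Nm\mathfrak p$ diverges for every $t\in\R$.

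\begin{lemma}\label{lem:halasz}
Let $P$ be a monic irreducible quadratic form and let $f$ be $P$-aperiodic. Then $\sum_{v\in E_N}f(P(v))=o(N^2)$, uniformly over the cells of a fixed modulus in a fixed bounded region.
\end{lemma}

\begin{proof}
Write $P(m,n)=\Nm(m+n\theta)$, with $\theta$ an integer of a quadratic field $\mathbb K$. Approximate convex sets by unions of small boxes, and primitivity by a periodic condition. It then suffices to sum $f(\Nm\xi)$ over the integers $\xi$ in a fixed class modulo some $q$ for which $\xi/N$ lies in a fixed small box of $(\mathbb K\otimes\R)^\times$. Dividing $(\xi)$ by the fixed ideal $(\xi,q)$, we obtain the ideals of a ray class whose norm and Hecke angle lie in a prescribed region. By Fourier approximation and partial summation, it is enough to show that $\overline{\Psi(\mathfrak a)}f(\Nm\mathfrak a)$ has mean value zero for every unitary Hecke character $\Psi$.

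If this fails, Hal\'asz's theorem gives a unitary Hecke character $\Psi$ with
$$\sum_{\mathfrak p}\frac{|f(\Nm\mathfrak p)-\Psi(\mathfrak p)|^2}{\Nm\mathfrak p}<\infty.$$
The same then holds for its Galois conjugate $\Psi'$. Since the sum of a non-trivial Hecke character against $1/\Nm\mathfrak p$ converges, we have $\Psi=\Psi'$. By Hilbert's Theorem 90 for idele classes, $\Psi$ factors through the norm. Thus $\Psi(\mathfrak p)=\chi(\Nm\mathfrak p)\Nm\mathfrak p^{it}$ for some $\chi,t$ and almost all $\mathfrak p$, so $f$ is $P$-pretentious.
\end{proof}

\subsection{Quadratic orders}

From now on we fix distinct irreducible forms $P_i=m^2+r_imn+s_in^2$ for $i=1,2$, and put
$$J_i=\begin{pmatrix}-r_i&-2s_i\\2&r_i\end{pmatrix},\qquad \cO_i=\Z[J_i].$$
The ring $\cO_i$ is an order in a quadratic field, whose norm is the determinant. Since $\det(v,J_iv)=2P_i(v)$, we have
$$P_i(\alpha v)=\det\alpha\cdot P_i(v)\qquad(\alpha\in\cO_i).$$
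The eigenlines of $J_i$ are the zeros of $P_i$. So $J_1$ and $J_2$ have no common eigenline over $\C$, or modulo any large prime.

By Hecke's theorem on primes in sectors \cite{Hecke}, there is a set $\cP_i\subset\cO_i$ of elements with distinct prime determinants such that
$$\Big\|\frac{\pi}{\sqrt{\det\pi}}-\Id\Big\|\le\frac12\quad(\pi\in\cP_i),\qquad \#\{\pi\in\cP_i:\det\pi\le X\}\sim\frac{\delta_iX}{\log X},$$
where $\delta_i>0$. We discard finitely many elements so that all these primes are large in the above sense, and write $\cP_i(X,X']$ for the elements with determinant in $(X,X']$. Selberg's upper bound sieve \cite{HaRi} shows that, for $q\le X^{1/100}$, the elements of $\cP_i(X,2X]$ lying in a given class modulo $q\cO_i$ and in a given disc of radius $X^{49/100}$ number
\begin{equation}\label{eq:sieve}
\ll\frac{X^{98/100}}{|(\cO_i/q\cO_i)^\times|\log X}.
\end{equation}

We write $\alpha\mid v$ if $\alpha^{-1}v$ is integral, and $\tau_{\mathcal X}(v)$ for the number of divisors of $v$ in a set $\mathcal X$. If $\pi\in\cP_i$ has determinant $p$, its image and kernel modulo $p$ are eigenlines of $J_i$. Hence the event $\pi\mid y$ has probability $1/(p+1)$ in $Y_p$. These events are independent for different primes, and disjoint for the same prime and different $i$. A product of distinct elements of $\cP_i$ divides $v$ exactly when each factor does.

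Recall that a planar lattice of covolume $D$ contains $O(1+r^2/D)$ pairwise non-proportional vectors of length at most $r$.

\begin{lemma}\label{lem:lines}
Let $D$ be a product of distinct large primes. For each $p\mid D$, fix a non-zero vector $u_p$ modulo $p$ and an eigenline $\lambda_p$ of $J_1$ modulo $p$. There are $O(1+B/D)$ pairwise non-proportional $\beta\in\cO_2$ with $\|\beta\|\ll\sqrt B$ and $\beta u_p\in\lambda_p$ for all $p\mid D$.
\end{lemma}

\begin{proof}
As $\lambda_p$ is not an eigenline of $J_2$, it cannot contain both $u_p$ and $J_2u_p$. The conditions therefore define a sublattice of $\cO_2$ of index $D$.
\end{proof}

\section{Auxiliary results}

Fix a small absolute constant $\rho>0$ and put $\kappa=\rho/30$. Fix $\eps>0$ small in terms of $\kappa$, and an integer $H\ge200/\eps$. For large $N$, let $\ell=\log N$ and $R=N^\rho$, and define
\begin{align*}
\cS_i&=\{\text{products of $20H$ distinct elements of }\cP_i(\ell^{1/4},\ell^{1/2}]\},\\
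\cA_i&=\cP_i(\ell^H,\ell^{2H}],\qquad\qquad \cL_i=\cP_i(N^{1/200},N^{1/100}].
\end{align*}
Constants implied in exponents are absolute, while the others may depend on all the fixed data. Given a subset $\mathcal X$ of one of these sets and unimodular coefficients $c(\alpha)$, let
$$\sT_{\mathcal X}\psi(v)=\sum_{\alpha\in\mathcal X,\ \alpha\mid v}c(\alpha)\psi(\alpha^{-1}v)\qquad(v\in\V).$$
Norms and inner products on $\V$ refer to counting measure. Functions on $\V$ are extended by zero to $\Q^2$.

\subsection{Labelled walks}

Let $S$ be a finite set of primes. A \emph{labelled vector} is a pair $(v,\sigma)$ with $v\in\V$ and $\sigma\subset S$. For an integer matrix $\alpha$ with squarefree determinant, let $\supp\alpha$ be the set of primes of $S$ dividing $\det\alpha$. If $\alpha u\in\V$ and $\sigma\cap\supp\alpha=\emptyset$, we call the passage from $(u,\sigma)$ to $(\alpha u,\sigma\cup\supp\alpha)$ a \emph{move} with matrix $\alpha$. Its reverse is a move with matrix $\alpha^{-1}$.

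\begin{lemma}\label{lem:label}
If $g$ is the product of the matrices along a sequence of moves, then $pg$ is $p$-integral for every $p\in S$.
\end{lemma}

\begin{proof}
Attach to $(v,\sigma)$ the lattice $\Z_pv+p\Z_p^2$ if $p\in\sigma$, and the lattice $\Z_p^2$ otherwise. The matrix of a move carries the first lattice onto the second. This is clear when $p\nmid\det\alpha$. When $p\mid\det\alpha$, it holds because $\alpha\Z_p^2$ has index $p$ and contains the primitive vector $\alpha u$. Thus $g$ maps a lattice containing $p\Z_p^2$ into $\Z_p^2$.
\end{proof}

\subsection{An expansion estimate}

For $N^{1/2}\le M\le N$, we call $\psi:\V\to\C$ \emph{uniform at scale $M$} if it is supported on $|v|\asymp M$, satisfies $\|\psi\|\ll M$, and
$$\sum_{v\in E_M}\psi(v)\ll R^{-1/2}M^2\quad\text{for every cell $E$ of modulus at most $R$.}$$

\begin{lemma}\label{lem:largesieve}
Let $\psi$ be uniform at scale $M$, let $|\psi'|\le|\psi|$, and let $U\ge1$ and $Z\le M^2$. Then
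$$\sum_g\Big|\sum_v\psi'(v)\overline{\psi(gv)}\Big|\ll U^3Z^{7/2}M,$$
where $g\in\GL_2(\Q)$ runs over the matrices with $\|g\|\le U$ for which $\Z^2\cap g^{-1}\Z^2$ has index between $M^{2-3\kappa}$ and $Z$ in $\Z^2$.
\end{lemma}

\begin{proof}
Fix a lattice $\Lambda\subset\Z^2$ whose index $D$ lies in this range. Put $W=M^2/D$, so that $1\le W^{10}\le R$. Let $\Omega$ be the set of all matrices $g$ with $g\Lambda\subset\Z^2$ and $\|g\|\le U$. Their rows lie in the dual lattice of $\Lambda$, which contains $\Z^2$, so $|\Omega|\ll U^4D^2$. We estimate
\begin{equation}\label{eq:square}
\sum_{g\in\Omega}\Big|\sum_{v\in\Lambda}\psi'(v)\overline{\psi(gv)}\Big|^2
=\sum_{v,v'\in\Lambda}\psi'(v)\overline{\psi'(v')}\sum_{g\in\Omega}\overline{\psi(gv)}\psi(gv').
\end{equation}

Two elements of $\Omega$ that agree at $v$ differ by a map $z\det(v,\cdot)/D$, with $z\in\Z^2$ and $|z|\ll UD/M$. Hence, when $v'=\pm v$, the inner sum is $\ll(UD/M)^2\|\psi\|^2\ll U^2D^2$.

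Otherwise $v$ and $v'$ span a sublattice of $\Lambda$ of some index $\Delta\ll W$. For a given value of $gv$, the vector $gv'$ determines $g$, and it ranges over the intersection of a convex set with a union of classes modulo $\Delta$. By uniformity, the inner sum is $\ll W^2R^{-1/2}M^4$. There are $O(W)$ primitive vectors of length $O(M)$ in $\Lambda$. So these pairs contribute $\ll W^5R^{-1/2}D^2\|1_\Lambda\psi\|^2$ to \eqref{eq:square}.

Altogether \eqref{eq:square} is $\ll U^2D^2\|1_\Lambda\psi\|^2$. By Cauchy--Schwarz, the matrices with $\Z^2\cap g^{-1}\Z^2=\Lambda$ contribute $\ll U^3Z^2\|1_\Lambda\psi\|$ to the sum in the lemma. There are $O(Z^2)$ lattices of index at most $Z$, and a primitive vector lies in exactly one lattice of each index. Therefore $\sum_\Lambda\|1_\Lambda\psi\|\ll Z^{3/2}M$.
\end{proof}

Let $\V'=\{v\in\V:\tau_{\cS_2}(v)\le\ell\}$.

\begin{proposition}\label{prop:expansion}
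Let $\cA\subset\cA_1$ and $\cB\subset\cS_2$ have determinants in $(A,2A]$ and $(B,2B]$ respectively, where $\ell^H\le A\le\ell^{2H}$ and $\ell^{5H}\le B\le\ell^{10H}$. Let $\psi$ be uniform at scale $M=N/\sqrt A$. Then for every $\phi\in L^2(\V)$,
$$\langle1_{\V'}\sT_\cA\psi,\sT_\cB\phi\rangle\ll\ell^{-10}N\sqrt B\,\|\phi\|.$$
\end{proposition}

\begin{proof}
\emph{Step 1: passing to long walks.}
Let $S$ be the set of primes up to $\ell^{1/2}$, and let $\Pi=N^{o(1)}$ be their product. Give the labels the uniform probability measure. For a function $\Psi$ of labelled vectors, put
$$\sG\Psi(u,\sigma)=\sum c(\alpha)\overline{c(\beta)}\,\Psi(v,\sigma\cup\supp\beta),$$
summed over $\alpha\in\cA$, $\beta\in\cB$ and $v\in\V$ with $\alpha v=\beta u\in\V'$ and $\sigma\cap\supp\beta=\emptyset$. Regard $\psi$ and $\phi$ as independent of the label. The inner product in the proposition is then $2^{20H}\langle\sG\psi,\phi\rangle$, so we need $\|\sG\psi\|^2\ll\ell^{-20}ABM^2$.

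Let $k$ be the largest integer with $A^k\le M^{2-2\kappa}$. Then $k\le\ell$, $\ell^k\le N^\eps$, and $C^k=N^{o(1)}$ for any constant $C$. By Cauchy--Schwarz the sequence $\langle(\sG^*\sG)^j\psi,\psi\rangle$ is log-convex, so it is enough to prove
\begin{equation}\label{eq:moment}
\langle(\sG^*\sG)^k\psi,\psi\rangle\ll M^2(\ell^{-20}AB)^k.
\end{equation}

The left side is an average, over the initial label, of a sum over walks of $k$ \emph{rounds}. Round $t$ consists of four moves with matrices $\alpha_t,\beta_t^{-1},\beta_t',\alpha_t'^{-1}$, in this order, where $\alpha_t,\alpha_t'\in\cA$ and $\beta_t,\beta_t'\in\cB$. The first and third moves must land in $\V'$. We call the list of all $4k$ matrices the \emph{word} of the walk, and denote their product by $g$. A walk starting at $v$ contributes $\psi(v)\overline{\psi(gv)}$ times a unimodular factor that depends only on the word.

The product of the matrices in a round has norm $O(1)$. So $\|g\|\le N^{o(1)}$, and every vector visited has length at most $N^2$ and at most $\ell$ divisors in $\cA$. Consequently at most $\ell^3AB$ rounds can be made from any position.

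\emph{Step 2: walks with many repetitions.}
Call round $t$ \emph{old} if $\alpha_t$ or $\alpha_t'$ has already occurred in the list $\alpha_1,\alpha_1',\alpha_2,\dots$. Given the past, there are $O(k\ell^2B)$ rounds in which $\alpha_t$ has occurred. If $\alpha_t'$ has occurred, choose $\alpha_t,\beta_t,\alpha_t'$ in $O(A\ell k)$ ways. The third move must land on a multiple of $\alpha_t'$, so Lemma~\ref{lem:lines} leaves $O(B/A)$ choices for $\beta_t'$. Thus at most $\ell^4B$ old rounds are available.

It follows that at most $(2\ell^4AB)^kA^{-\eps k}$ walks from a given start have more than $\eps k$ old rounds. At most $(\ell^3AB)^k$ walks have a given end. By Cauchy--Schwarz, the walks with more than $\eps k$ old rounds contribute
$$\ll M^2\big(2\ell^4AB\cdot A^{-\eps/2}\big)^k,$$
which is acceptable because $A^{\eps/2}\ge\ell^{100}$.

\emph{Step 3: starting points of the other words.}
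Fix the initial label, and the word of a walk with at most $\eps k$ old rounds. Call an entry of its list $\alpha_1,\dots,\alpha_k'$ \emph{single} if it occurs only once. At most $4\eps k$ entries are not single. Multiply their determinants, with multiplicity, by $\Pi$, and let $e$ be the square of the result. Then $e\le N^{O(\eps)}$.

We claim that, among the $v$ with $v,gv\in\V$, those from which the word can be run form a union of classes modulo $e$. The requirements are that each intermediate vector be integral and primitive, and that some of them lie in $\V'$. At $p\in S$ these depend only on $v$ modulo $p^2$, by Lemma~\ref{lem:label}. At a prime occurring $j\ge2$ times in the list, they depend only on $v$ modulo $p^{j+1}$. At any other prime, each intermediate vector is the image of $v$ or of $gv$ under an element of $\GL_2(\Z_p)$, so there is nothing to check. This proves the claim.

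\emph{Step 4: multiplicity of a product.}
Fix the starting labelled vector and the matrix $g$. We show that the number of walks with product $g$ and at most $\eps k$ old rounds is at most
\begin{equation}\label{eq:mult}
(B/A^2)^kN^{O(\eps)}.
\end{equation}
The determinant of a single entry appears in the factorization of $\det g$. Hence the list $\alpha_1,\dots,\alpha_k'$ can be chosen in at most $4^k(2A)^{4\eps k}(2k)^{2k}=N^{O(\eps)}$ ways. We now choose $\beta_1,\beta_1',\beta_2,\dots$ in order. There are at most $\ell$ choices for $\beta_t$. As in Step 2, $\beta_t'$ must send a known vector into an eigenline of $J_1$ modulo $\det\alpha_t'$, which leaves $O(B/A)$ choices.

Suppose moreover that $t<k$ and $\alpha_{t+1}$ is single, with determinant $p$. All the other matrices of the word lie in $\GL_2(\Z_p)$. So $g$ has rank one modulo $p$, and its kernel is spanned by a known vector $w$. Let $g'$ be the product of the matrices preceding $\beta_t'$, which is also known. Then $\alpha_{t+1}\alpha_t'^{-1}\beta_t'g'w\equiv0\bmod p$. Since $\alpha_t'$ commutes with $\alpha_{t+1}$, the element $\beta_t'$ sends the non-zero vector $g'w$ into the kernel of $\alpha_{t+1}$ modulo $p$. This is a second condition of the type in Lemma~\ref{lem:lines}, at a different prime. As $B\ge A^2$, only $O(B/A^2)$ choices remain. This applies to all but $4\eps k+1$ values of $t$, and \eqref{eq:mult} follows.

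\emph{Step 5: conclusion.}
Group the walks not covered by Step 2 according to $e$, the class $v_0$ of $v$ modulo $e$, and $g$. There are $N^{O(\eps)}$ pairs $(e,v_0)$. By Steps 3 and 4, these walks contribute at most
$$(B/A^2)^kN^{O(\eps)}\max_{e,v_0}\sum_g\Big|\sum_{v\equiv v_0\,(e)}\psi(v)\overline{\psi(gv)}\Big|,$$
where $g$ runs over their products. The index of $\Z^2\cap g^{-1}\Z^2$ is at most $\Pi^2(2A)^k$, by Lemma~\ref{lem:label}. It is divisible by the determinant of every single $\alpha_t'$, and so is at least $A^{(1-4\eps)k}\ge M^{2-3\kappa}$. Lemma~\ref{lem:largesieve} therefore bounds the sum over $g$ by
$$A^{7k/2}MN^{o(1)}\le A^{3k}M^{2-\kappa}N^{o(1)}.$$
Since $\eps$ is small in terms of $\kappa$, the contribution is at most $M^{2-\kappa/2}(AB)^k\le M^2(A^{-\kappa/4}AB)^k$. This proves \eqref{eq:moment}.
\end{proof}

\subsection{A compactness lemma}

Let $\cH_q\subset L^2(\Y)$ consist of the functions of $(x,y\bmod q)$ that are orthogonal to all functions of $(x,y\bmod q')$ with $q'$ a proper divisor of $q$. Then $L^2(\Y)$ is the orthogonal sum of the $\cH_q$. The group $\GL_2(\R)\times\prod_{p\mid q}\GL_2(\Z_p)$ acts on $\cH_q$ by $g\cdot h=h\circ g^{-1}$.

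Fix compact sets $U_i\subset(\cO_i\otimes\R)^\times$. An \emph{$\cO_i$-average} on $\cH_q$ is an operator
$$h\mapsto\int c(t)\,(t\cdot h)\,dt,\qquad |c|\le1,$$
where $t$ ranges over $U_i\times\prod_{p\mid q}(\cO_i\otimes\Z_p)^\times$ with Haar measure, the $p$-adic factors having mass one.

\begin{lemma}\label{lem:compact}
The following hold uniformly over $\cO_1$-averages $W_1$ and $\cO_2$-averages $W_2$.
\begin{enumerate}
\item The norm of $W_2W_1$ on $\cH_q$ tends to $0$ as $q\to\infty$, and is $O(p^{-1/4})$ for every prime $p\mid q$.
\item Fix $q$. If $h_j\to0$ weakly in $\cH_q$ and the $h_j$ are supported on a fixed annulus $|x|\asymp1$, then $\|W_2W_1h_j\|\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Expanding the square and enlarging $U_1$ and $U_2$, we obtain
\begin{equation}\label{eq:coef}
\|W_2W_1h\|^2\ll\int|\langle g\cdot h,h\rangle|\,d\mu(g),
\end{equation}
where $\mu=\mu_\infty\times\prod_{p\mid q}\mu_p$ is the image of Haar measure under $(t_1',t_2,t_1)\mapsto t_1't_2t_1$.

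This map is a submersion wherever $\Id,J_1,J_2,t_2J_1t_2^{-1}$ are linearly independent. For $t_2=r+sJ_2$ we have
$$\det t_2\cdot t_2J_1t_2^{-1}=r^2J_1+rs[J_2,J_1]-s^2J_2J_1J_2,$$
and $J_2J_1J_2$ lies in the span of $J_1$ and $J_2$. Since $J_1$ and $J_2$ have no common eigenline, $\Id,J_1,J_2,[J_2,J_1]$ form a basis of the matrix algebra over $\Q$, and hence modulo large primes. So the map is a submersion where $rs\ne0$, and every factor of $\mu$ is absolutely continuous.

For large $p$, discard the triples with $p\mid rs$, which have measure $O(1/p)$. On the rest the map is a submersion modulo $p$. Its fibres modulo $p$ are surfaces of bounded degree, and so have $O(p^2)$ points. By Hensel's lemma, the remaining part of $\mu_p$ has density $O(1)$ on $\GL_2(\Z_p)$.

Suppose that $p^j\,\|\,q$ with $j\ge1$. We claim that every non-zero $\GL_2(\Z_p)$-invariant subspace of $\cH_q$ has dimension at least $\varphi(p^j)$. Let $u=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. The conjugates of $u^{p^{j-1}}$ generate a group that is transitive on the primitive classes modulo $p^j$ above any given class modulo $p^{j-1}$. By the definition of $\cH_q$, the element $u^{p^{j-1}}$ cannot act trivially on the subspace. So $u$ has an eigenvalue of order $p^j$ there. As $u$ is conjugate to $u^r$ whenever $p\nmid r$, every root of unity of that order is an eigenvalue. This proves the claim, and Schur orthogonality gives
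$$\int_{\GL_2(\Z_p)}|\langle g\cdot h,h'\rangle|^2\,dg\le\frac{\|h\|^2\|h'\|^2}{\varphi(p^j)}\qquad(h,h'\in\cH_q).$$
Integrating first over the component at $p$, we find that \eqref{eq:coef} is $O(p^{-1/2})\|h\|^2$. For fixed $p$ it is $o(1)\|h\|^2$ as $j\to\infty$, by absolute continuity. This proves (1).

For (2), an element of $\cH_q$ is a finite tuple of functions on $\R^2$. By \eqref{eq:coef} and the absolute continuity of $\mu_\infty$, it suffices to show that
$$\int_\Omega|\langle h_j\circ g,h_j'\rangle|^2\,dg\to0.$$
Here $\Omega\subset\GL_2(\R)$ is compact, and $h_j,h_j'\in L^2(\R^2)$ are weakly null and supported on the annulus. The integral is at most $\|h_j'\|^2$ times the $L^2$ norm, on the square of the annulus, of
$$\Gamma_j(x,x')=\int_\Omega h_j(gx)\overline{h_j(gx')}\,dg.$$
These kernels are uniformly bounded, by Cauchy--Schwarz. If $x$ and $x'$ are independent, then $g\mapsto(gx,gx')$ is a linear isomorphism. Since $h_j\otimes\overline{h_j}$ is weakly null, $\Gamma_j(x,x')\to0$. Dominated convergence completes the proof.
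\end{proof}

\section{Proof of the main result}

\subsection{The weights}

Define
$$\nu_i=\tau_{\cS_i}\tau_{\cA_i}\tau_{\cL_i},\qquad\nu=\nu_1\nu_2.$$
For a random $y\in\prod_pY_p$, consider the numbers of divisors of $y$ in the six sets $\cP_i(\ell^{1/4},\ell^{1/2}]$, $\cA_i$ and $\cL_i$. They have bounded moments of every order, and they converge jointly to independent Poisson variables with means $\delta_i\log2$. Hence $\nu$ has mean $\gg1$ and bounded moments.

On a bounded region, $\nu^2$ has complexity at most $N^{1/10}$. For large $N$ it involves no prime dividing the modulus of a given cell. So \eqref{eq:equi} proves Theorem~\ref{thm:weights}(1). In the same way, at every scale between $N^{1/2}$ and $O(N)$, any product of some of the six factors of $\nu$ has bounded mean square, even after multiplication by a fixed power of $\tau_{\cS_2}$.

In the next two subsections we write $F_i=f_{P_i}\circ P_i$, and $c(\alpha)=f_{P_i}(\det\alpha)$ for $\alpha\in\cO_i$. Thus $F_i(\alpha v)=c(\alpha)F_i(v)$.

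\subsection{Case of an aperiodic function on a linear form}

\begin{proposition}\label{prop:linear}
Let $L_1,\dots,L_s$ be pairwise non-proportional non-zero integral linear forms, and let $\Phi=\prod_jf_{L_j}\circ L_j$ with $f_{L_1}$ aperiodic. Then $\sum_{v\in E_N}(\nu F_1F_2\Phi)(v)=o(N^2)$ for every proper cell $E$.
\end{proposition}

\begin{proof}
Since $\nu$ has bounded mean square, we may replace $\nu_iF_i$ by $\widetilde F_i=1_{\nu_i\le T}\nu_iF_i/T$, with $T$ fixed. For each fixed $\alpha\in\cO_i$ and large $N$, we have $\widetilde F_i(\alpha u)=c(\alpha)\widetilde F_i(u)$ whenever $\alpha u\in\V$.

Fix a large integer $k$, and let $S$ be the set of primes in $(k^{0.99},k]$. Let $\mathcal X_i$ be the set of products of two distinct elements of $\cP_i(k^{0.99},k]$. Let $w_k$ be the indicator of having exactly one divisor in $\mathcal X_1$ and exactly one in $\mathcal X_2$. We shall prove that
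\begin{equation}\label{eq:wk}
\limsup_{N\to\infty}N^{-2}\Big|\sum_{v\in E_N}(w_k\widetilde F_1\widetilde F_2\Phi)(v)\Big|\ll k^{-0.46}.
\end{equation}
This suffices. Indeed, the periodic functions $w_k$ have mean $\gg1$, and they are independent when the sets $S$ are disjoint. So the average of $J$ of them, each divided by its mean, is within $O(J^{-1/2})$ of $1$ in mean square. We may take $J$ and all the values of $k$ as large as we like.

Form a bipartite graph on labelled vectors as follows. Take $v\in E_N$ with $w_k(v)=1$, let $\alpha_i\in\mathcal X_i$ be its divisors, and take a label $\sigma$ containing the four primes of $\det(\alpha_1\alpha_2)$. The pair $(v,\sigma)$ is an edge of weight $c(\alpha_1)c(\alpha_2)\Phi(v)$, whose endpoint on side $i$ is $(\alpha_i^{-1}v,\sigma\setminus\supp\alpha_i)$. The number of endpoints is at most
$$V=C\,2^{|S|}N^2k^{-1.98},$$
where, here and below, $C$ denotes a constant independent of $k$. Let $\sX$ be the Hermitian adjacency matrix. The sum in \eqref{eq:wk} equals $2^{4-|S|}\langle\sX\psi,\psi'\rangle$ for certain $1$-bounded functions $\psi,\psi'$ on the vertices.

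Crossing an edge multiplies the vector by a matrix of norm $O(k^{0.01})$. By Lemma~\ref{lem:label}, the product along any walk has denominator dividing $\prod_{p\in S}p\le4^k$. So the walks of length $2k$ from a given vertex have at most $(Ck^{0.08})^k$ endpoints. By Cauchy--Schwarz,
\begin{equation}\label{eq:trace}
\langle\sX^{2k}\psi,\psi\rangle^2\le V(Ck^{0.08})^k\tr\sX^{4k}.
\end{equation}

Group the closed walks of length $4k$ by their initial label and their word. The number of groups is independent of $N$. A word whose product is not the identity fixes at most two primitive vectors, so we may ignore it. For any other word, the admissible starting vectors $u$ form a finite union of sets $E'_N$, with each $E'$ a cell. The edges of the walk are $g_1u,\dots,g_{4k}u$, for rational matrices $g_t$ determined by the word. If some form $L_1\circ g_t$ is proportional to no $L_j\circ g_{t'}$ with $t'\ne t$, the group contributes $o(N^2)$ by Lemma~\ref{lem:FH}.

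In each remaining walk every $t$ has such a partner $t'$. After reversing the walk if necessary, at least $2k$ of the indices have an earlier partner. A step from a vertex on side $i$ is determined by the multiplier $\alpha\in\mathcal X_i$ leading to the next edge, so it can be made in at most $k^2$ ways. The forms $L_1\circ\alpha$ with $\alpha\in\mathcal X_i$ are pairwise non-proportional, because a non-scalar element of $\Q[J_i]$ has no rational eigenvalue. So a step with an earlier partner can be made in at most $4ks$ ways. For large $N$ it follows that
$$\tr\sX^{4k}\le2^{4k+1}V(k^2)^{2k}(4ks)^{2k}+o(N^2)\le V(Ck^6)^k.$$
By \eqref{eq:trace} and H\"older's inequality,
$$\|\sX\psi\|^2\le V^{1-1/k}\langle\sX^{2k}\psi,\psi\rangle^{1/k}\ll Vk^{3.04}.$$
Hence $\langle\sX\psi,\psi'\rangle\ll Vk^{1.52}$, which is \eqref{eq:wk}.
\end{proof}

\subsection{Case of an aperiodic function on a quadratic form}

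\begin{proposition}\label{prop:quadratic}
If $f_{P_1}$ is $P_1$-aperiodic, then $\sum_{v\in E_N}(\nu F_1\overline{F_2})(v)=o(N^2)$ for every proper cell $E$.
\end{proposition}

\begin{proof}
\emph{Step 1: separating the variables.}
We have $\nu_iF_i=\sT_{\cA_i}\sT_{\cL_i}\sT_{\cS_i}F_i$, and the three operators commute. Fix $\eta>0$. Split $\cA_1$, $\cL_1$ and $\cL_2$ into blocks so that, within a block, the determinant lies in a dyadic interval $(X,2X]$, the class modulo the modulus of $E$ is constant, and the diameter is at most $\eta\sqrt X$. There are $O_\eta(\ell^2\log\ell)$ triples of blocks $\cA\subset\cA_1$, $\cL\subset\cL_1$, $\cL'\subset\cL_2$.

In the real and congruence conditions expressing that $\alpha\pi u\in E_N$, replace $\alpha\in\cA$ and $\pi\in\cL$ by fixed representatives of their blocks. This affects only vectors within $O(\eta N)$ of the boundary, so the total error is $O(\eta N^2)$. Let $A,X,X'$ be the dyadic sizes of $\cA,\cL,\cL'$, and put
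$$M=N/\sqrt A,\qquad M_0=M/\sqrt X,\qquad M'=N/\sqrt{X'}.$$
It now suffices to show, for any choice of blocks depending on $N$, that
\begin{equation}\label{eq:block}
\langle\sT_\cA\sT_\cL\psi_0,\sT_{\cL'}\phi\rangle=o\Big(\frac{N^2}{\ell^2\log A}\Big).
\end{equation}
Here $\phi=\tau_{\cS_2}\tau_{\cA_2}F_2$, and $\psi_0$ is the restriction of $\sT_{\cS_1}F_1$ to a cell at scale $M_0$. This cell has fixed modulus and lies in a fixed annulus.

We have $\|\psi_0\|\ll M_0$. Moreover, for every fixed cell $E'$,
\begin{equation}\label{eq:null}
\sum_{u\in E'_{M_0}}\psi_0(u)=o(M_0^2).
\end{equation}
To see this, write $u=\beta u'$ with $\beta\in\cS_1$, and apply Lemma~\ref{lem:halasz} to the sum over $u'$. The requirement that $\beta u'$ be primitive excludes a proportion $O(\ell^{-1/4})$ of the vectors $u'$, and $\sum_\beta1/\det\beta\ll1$.

\emph{Step 2: a model of low complexity.}
Cover the annulus by squares of a grid of mesh $1/R$. Let $\mathcal E$ be the span of the indicators of the cells of modulus at most $R$ whose real component is one of these squares. Let $h_0\in\mathcal E$ be determined by
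$$\int h_0\overline h=M_0^{-2}\langle\psi_0,h^{M_0}\rangle\qquad(h\in\mathcal E).$$
The projection to $\cH_q$ is obtained by M\"obius inversion from the conditional expectations modulo the divisors of $q$. So the reproducing kernel of $\mathcal E$, and with it $h_0$, has complexity $R^{O(1)}$. Taking $h=h_0$ and using \eqref{eq:equi} gives $\|h_0\|\ll1$. The boundary of a convex set meets $O(R)$ squares, so Cauchy--Schwarz gives
\begin{equation}\label{eq:model}
M_0^{-2}\sum_{u\in E'_{M_0}}\psi_0(u)=\int_{E'}h_0+O(R^{-1/2})
\end{equation}
for every cell $E'$ of modulus at most $R$. By \eqref{eq:null}, $h_0\to0$ weakly.

For $\pi\in\cL$, let $\widetilde\pi$ act by $\pi/\sqrt X$ on $\R^2$ and by $\pi$ on each $Y_p$ with $p\ne\det\pi$. Use the same notation for the elements of $\cA$ and $\cL'$, with $A$ and $X'$ in place of $X$. On functions of complexity $R^{O(1)}$, define
$$W_1h=\sum_{\pi\in\cL}\frac{c(\pi)}{\det\pi}\,\widetilde\pi\cdot h,\qquad
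W_2h=\frac1{X'}\sum_{\pi\in\cL'}\overline{c(\pi)}\,\widetilde\pi^{-1}\cdot h.$$
Then $\psi=\sT_\cL\psi_0-(W_1h_0)^M$ is uniform at scale $M$. Indeed, $\|\psi\|\ll M$ because $\tau_\cL$ is bounded at this scale. The bound for the sum over a cell $E'$ follows by applying \eqref{eq:model} to each $\widetilde\pi^{-1}E'$, since $\pi u$ fails to be primitive for only $O(M_0^2/X)$ of the relevant $u$.

\emph{Step 3: the uniform part.}
Since $\tau_\cA\le\ell$ on the relevant vectors, $\|\sT_\cA\psi\|^2\ll\ell N^2$. By the moment bounds for the weights, the vectors outside $\V'$ contribute $O(\ell^{-9}N^2)$ to $\langle\sT_\cA\psi,\sT_{\cL'}\phi\rangle$.

For the other vectors, write $\sT_{\cL'}\phi=\sT_{\cS_2}(\tau_{\cL'}\tau_{\cA_2}F_2)$ and split $\cS_2$ into $O(\log\ell)$ dyadic pieces. For the piece of size $B$, only the restriction of $\tau_{\cL'}\tau_{\cA_2}F_2$ to $|u|\ll N/\sqrt B$ matters, and this restriction has norm $O(N/\sqrt B)$. Proposition~\ref{prop:expansion} now gives
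$$\langle\sT_\cA\psi,\sT_{\cL'}\phi\rangle\ll\ell^{-9}N^2.$$
We may therefore replace $\sT_\cL\psi_0$ by $(W_1h_0)^M$ in \eqref{eq:block}.

\emph{Step 4: the structured part.}
Put
$$h(x,y)=\sum_{\alpha\in\cA,\ \alpha\mid y}c(\alpha)\,h_0\big(\sqrt A\,\alpha^{-1}x,\alpha^{-1}y\big).$$
This function has complexity $R^{O(1)}$ and lies in the sum of the $\cH_q$ with $q\le2AR$. We have $h^N=\sT_\cA(h_0^M)$, so $\|h\|^2\ll\ell$ by \eqref{eq:equi}. Since $\cO_1$ is commutative, $\sT_\cA\big((W_1h_0)^M\big)=(W_1h)^N$. Expanding $\sT_{\cL'}$ and dropping the condition that $\pi u$ be primitive, we find
$$\langle(W_1h)^N,\sT_{\cL'}\phi\rangle=X'\big\langle(W_2W_1h)^{M'},\phi\big\rangle+O\big(R^{O(1)}N^2/\sqrt{X'}\big).$$
The error saves a power of $N$, since $\rho$ is small. By Cauchy--Schwarz and \eqref{eq:equi}, it remains to prove that
\begin{equation}\label{eq:last}
\ell^2\log A\cdot\|W_2W_1h\|\to0.
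\end{equation}

In $W_1$ and $W_2$, average the real component of each $\widetilde\pi$ over a disc in $\cO_i\otimes\R$, of radius $X^{-1/100}$ and $X'^{-1/100}$ respectively. As $h$ has complexity $R^{O(1)}$, this changes $W_2W_1h$ by a negative power of $N$ in norm. By \eqref{eq:sieve}, the modified operator $\ell W_i$ acts on each $\cH_q$ with $q\le2AR$ as a bounded multiple of an $\cO_i$-average. So Lemma~\ref{lem:compact} applies to $\ell^2W_2W_1$.

Let $h'$ and $h_0'$ be obtained from $h$ and $h_0$ by integrating out the coordinates $y_p$ with $p=\det\alpha$ for some $\alpha\in\cA$. Then $h-h'$ lies in the sum of the $\cH_q$ with $q$ divisible by such a prime. By Lemma~\ref{lem:compact}(1), its contribution to \eqref{eq:last} is $O(A^{-1/4}\ell^{1/2}\log A)=o(1)$.

Conditionally on $\alpha\mid y$, the vector $\alpha^{-1}y_p$ with $p=\det\alpha$ is uniformly distributed on a subset of $Y_p$ of measure $p/(p+1)$. Therefore
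$$h'=\sum_{\alpha\in\cA}\frac{c(\alpha)}{\det\alpha+1}\Big(\widetilde\alpha\cdot h_0'+O_{L^2}(A^{-1/2})\Big).$$
The coefficients have total size $O(1/\log A)$, so $\log A\cdot h'$ is bounded in norm. Its component in each fixed $\cH_q$ is weakly null, because $h_0$ is weakly null and the $\widetilde\alpha$ range over a compact set. Now Lemma~\ref{lem:compact}(1) handles all the large $q$ together, and Lemma~\ref{lem:compact}(2) handles each of the others. This proves \eqref{eq:last}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weights}(2)]
If a linear form carries an aperiodic function, apply Proposition~\ref{prop:linear}. Otherwise all the functions on linear forms are pretentious. By Corollary~\ref{cor:approx}, Cauchy--Schwarz and part (1), we may then subdivide $E$ and treat the linear factors as constants. The weight is symmetric in $P_1$ and $P_2$, so we may assume that $f_{P_1}$ is $P_1$-aperiodic. Apply Proposition~\ref{prop:quadratic} with $\overline{f_{P_2}}$ in place of $f_{P_2}$.
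\end{proof}

\subsection{Pretentious functions and the end of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:param}]
We may assume that $I$ is open and, after enlarging $\cF$, that $\cF$ contains exactly two quadratic forms. Let $\mathbb G=(\S^1)^{d|\cF|}$ and $O=I^{d|\cF|}$, and put
$$\Theta(v)=\big(f_i(P(v))\big)_{i\le d,\ P\in\cF}.$$
For $P\in\cF$, let $\Sigma_P$ be the group of $s\in\Z^d$ for which $f_1^{s_1}\cdots f_d^{s_d}$ is $P$-pretentious. Let $\Sigma=\prod_P\Sigma_P$, a subgroup of the dual of $\mathbb G$.

Choose finitely many generators of each $\Sigma_P$. Each generator $\xi$ satisfies $\xi(\Theta(v))=f(P(v))$ for some $P$-pretentious $f$, with parameters $\chi$ and $t$. Conditions imposed below on $P,f,\chi,t$ are meant for all generators at once. By compactness there is $\eta>0$ such that the closed set
$$Z=\{z\in\mathbb G:|\xi(z)-1|\le\eta\text{ for every generator }\xi\}$$
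is contained in $O\cdot\Sigma^\perp$. We first find cells on which $\Theta$ mostly takes values in $Z$.

\emph{The real component.} By simultaneous recurrence, there are arbitrarily small $\theta>0$ for which every $(\gamma\theta)^{it}$ is as close to $1$ as we wish. For monic $P$ we have $P(1,\theta)\to1$ as $\theta\to0$. Hence there is a square $\cK\subset(0,2)^2$, centred at some $(1,\theta)$, on which all the forms in $\cF$ are positive and $|P(x)^{it}-1|\le\eta/10$. Call $N$ \emph{good} if $|N^{it}-1|\le\eta/20$. The logarithms of the good numbers have bounded gaps, so it suffices to find $\gg N^2$ suitable vectors in $[1,2N]^2$ for every large good $N$.

\emph{The progression.} For each large integer $K$, choose $j\ge2$ such that $Q=(K!)^j/\gamma$ satisfies
$$|f(\gamma Q)(\gamma Q)^{-it}-1|\le\eta/10.$$
This is again possible by simultaneous recurrence. Note that $K!\mid Q$, so $q$ and the periods of the characters $\chi$ divide $Q$. Let $E(K)$ be the cell given by $x\in\cK$ and $y\equiv(1,Q)\bmod Q^2$. On $E(K)_N$, the monic forms and $n/Q$ are all congruent to $1$ modulo $Q$.

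Apply Proposition~\ref{prop:conc} with modulus $Q^2$ to the monic forms, and with modulus $Q$ to $n/Q$. For large $N$, the function $f(P(v))$ differs in mean on $E(K)_N$ by $O(\epsilon(K))+o(1)$ from
\begin{equation}\label{eq:mainterm}
P(v)^{it}e^{G_P(f;K,N)}\times
\begin{cases}1&\text{if $P$ is monic,}\\ f(\gamma Q)(\gamma Q)^{-it}&\text{if }P=\gamma n.\end{cases}
\end{equation}
The implied constant does not depend on $K$, since $|E(K)_N|\gg N^2/Q^4$ and a linear form takes each value $O(N/Q^2)$ times on this set.

\emph{The choice of $K$.} Fix a large $K_0$. The vectors with coordinates $\exp(i\Im G_P(f;1,K))$, for $K\ge K_0$, form a totally bounded set. So there is $K_1$ such that those with $K\le K_1$ are $\eta/10$-dense in it. Thus for \emph{every} large $N$ there is $K=K(N)\in[K_0,K_1]$ with $|e^{G_P(f;K,N)}-1|\le\eta/5$.

For good $N$ and this $K$, the expression \eqref{eq:mainterm} is within $\eta/2$ of $1$. If $K_0$ and $N$ are large enough, Markov's inequality shows that $\Theta(v)\notin Z$ for a proportion at most $c_0^2/(4C_0)$ of the $v\in E(K)_N$. Let $\mu_N$ be the law of $\Theta(v)$ when $v\in E(K)_N$ is chosen with probability proportional to $\nu(v)$. By Theorem~\ref{thm:weights}(1) and Cauchy--Schwarz,
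\begin{equation}\label{eq:half}
\mu_N(Z)\ge\tfrac12.
\end{equation}

\emph{Conclusion.} Suppose that the theorem fails. Then, along a sequence of good $N$, only $o(N^2)$ vectors $v\in E(K(N))_N$ have $\Theta(v)\in O$. Pass to a subsequence on which $K(N)$ is constant and $\mu_N$ converges weakly to a measure $\mu$. Cauchy--Schwarz gives $\mu_N(O)\to0$, and $O$ is open, so $\mu(O)=0$.

By Theorem~\ref{thm:weights}(2), the Fourier coefficients of $\mu$ vanish outside $\Sigma$. So $\mu$ is invariant under $\Sigma^\perp$. The compact set $Z$ is covered by finitely many translates of $O$ by elements of $\Sigma^\perp$, whence $\mu(Z)=0$. Since $Z$ is closed, this contradicts \eqref{eq:half}.
\end{proof}

\end{document}
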